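\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\allowdisplaybreaks

\begin{document}

\title[Almost powers in short intervals]{Almost squares and almost $k$-th powers in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11N25; Secondary 11J25, 11L07, 11M06}
\keywords{Almost squares, short intervals, Dirichlet polynomials, Diophantine inequality.}

\begin{abstract}
An almost $k$-th power is a product of $k$ integers of roughly equal size. Chan conjectured that almost all intervals $(x,x+x^{1/2-\theta+\ve}]$ contain a product of two integers lying within $O(x^\theta)$ of $\sqrt x$. We prove this for $1/4<\theta\le 1/2$. For $\theta<1/2$ the factor $x^\ve$ can be replaced by any function tending to infinity. We also show that for every $k\ge3$ and all large $x$ there is an almost $k$-th power in $(x,x+\sqrt x(\log x)^{O(k)}]$, and that the length $(\log x)^{O(k)}$ suffices for almost all $x$. The argument allows all factors but one to come from arbitrary dense sets. This proves the weak form of a recent conjecture of Zhai, which was known for $k=3$ and $k=4$.
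\end{abstract}

\maketitle

\section{Introduction and statement of results}

A positive integer $n$ is called an almost $k$-th power if $n=n_1\cdots n_k$ with all factors of order $n^{1/k}$. The number of such integers is governed by the multiplication table problem, and by work of Ford \cite{ford} and Koukoulopoulos \cite{kou} their density near $x$ is roughly a negative power of $\log x$. Much less is known about how evenly they are spread. Here one can ask for the length $H$ which ensures that $(x,x+H]$ contains an almost $k$-th power for all large $x$, or for almost all $x$. The latter means that the exceptional $x\in[X,2X]$ have measure $o(X)$ as $X\to\infty$.

The case $k=2$ has been studied in a series of papers by Chan, beginning with \cite{chan1}. For $0<\theta\le1/2$ and $C>0$, he calls $n$ a \emph{$(\theta,C)$-almost square} if $n=ab$ with integers $a,b\in[\sqrt n-Cn^\theta,\sqrt n+Cn^\theta]$. The identity
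\begin{equation}\label{fermat}
ab=\Big(\frac{a+b}2\Big)^2-\Big(\frac{a-b}2\Big)^2
\end{equation}
shows that $\theta=1/4$ is a critical value. For $\theta<1/4$ the almost squares cluster just below the squares of the numbers in $\frac12\Z$, and leave gaps of order $\sqrt x$. For $\theta>1/4$ all gaps are $O(x^{1/4})$. Since there are $O(x^{1/2+\theta})$ almost squares up to $x$, the mean gap is at least of order $x^{1/2-\theta}$. Chan \cite[Conjecture 1]{chan6} conjectured that almost all intervals of length $x^{1/2-\theta+\ve}$ contain a $(\theta,C)$-almost square. He proved this for the length $x^{1-2\theta}(\log x)^{5+\ve}$, where the exponent is twice the conjectured one.

For $k\ge3$ the problem was taken up more recently. Chan \cite{chan8} showed that almost all intervals of length $x^{13/55+\ve}$ contain an almost cube, and that under the Lindel\"of hypothesis the length $x^\ve$ suffices. For all intervals he obtained the exponents $5/9$ for $k=3$ and $34/55$ for $k=4$, with all factors but one taken from arbitrary dense sets, such as the primes. Zhai \cite{zhai} reduced both exponents to $1/2$, and obtained $2/3-2/(3k)$ for $k\ge5$. The ``weak form'' of his conjecture asserts that $1/2$ is admissible for every $k$, and more generally that $1/2+c(1-\lambda)$ is admissible when the factors have to lie within $O(x^{\lambda/k})$ of $x^{1/k}$. He proved this with $c=1/3$ for $k=3$, and with $c=1/2$ for $k=4$.

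In this paper we prove both conjectures. We begin with almost squares.

\begin{thm}\label{th1}
There is an absolute constant $C_0$ such that the following holds. Let $C_0X^{1/4}\le U\le X^{1/2}$ and $H\ge1$. Then the set of $x\in[X,2X]$ for which $(x,x+H]$ contains no product of two integers from $[\sqrt x-U,\sqrt x+U]$ has measure
\[
\ll \frac XH\left(\frac{\sqrt X}{U}+\log X\right).
\]
\end{thm}

By \eqref{fermat}, the lower bound on $U$ is best possible up to the value of $C_0$. For $\theta=1/2$ the theorem reduces Chan's length $(\log x)^{5+\ve}$ to any function which grows faster than $\log x$. For smaller $\theta$ it locates the threshold exactly at the mean gap.

\begin{cor}\label{cor1}
Let $1/4<\theta<1/2$ and $C>0$, and let $H=H(X)$.
\begin{itemize}
\item[(i)] The proportion of $x\in[X,2X]$ for which $(x,x+H]$ contains a $(\theta,C)$-almost square tends to $1$ if $H/X^{1/2-\theta}\to\infty$, and to $0$ if $H/X^{1/2-\theta}\to0$.
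\item[(ii)] If $n_1<n_2<\cdots$ are the $(\theta,C)$-almost squares, then for fixed $1\le\kappa<2$ and large $X$,
\[
\sum_{X\le n_i<n_{i+1}\le2X}(n_{i+1}-n_i)^\kappa\asymp X^{1+(\kappa-1)(1/2-\theta)}.
\]
\end{itemize}
\end{cor}

Our second theorem concerns an arbitrary number of factors.

\begin{thm}\label{th2}
Let $k\ge3$. The interval $(x,x+H]$ contains an integer $p_1\cdots p_{k-1}m$, where the $p_j$ are prime and all $k$ factors lie in $[x^{1/k}/2,2x^{1/k}]$,
\begin{itemize}
\item[(i)] for almost all $x$, if $H=(\log x)^{6k+25}$;
\item[(ii)] for all sufficiently large $x$, if $H=\sqrt x\,(\log x)^{5k+31}$.
\end{itemize}
\end{thm}

For $k=3$, part (i) is unconditional and stronger than what was previously obtained from the Lindel\"of hypothesis. We have not optimized the powers of the logarithm. However, by the main result of \cite{kou} the exponent in (i) has to grow linearly in $k$, even when no factor is required to be prime. The next theorem contains the weak form of Zhai's conjecture.

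\begin{thm}\label{th3}
For every $k\ge3$ there is a constant $c_k>0$ with the following property. Let $0<\lambda\le1$ and $\ve>0$, and set $\gamma=1/2+c_k(1-\lambda)$. Let $\delta>0$ be sufficiently small and $x$ sufficiently large, and write $N=x^{1/k}$. Let $A_1,\dots,A_{k-1}$ be sets of integers in $(N,N+N^\lambda]$, each having at least $N^\lambda x^{-\delta}$ elements. Then $(x,x+x^{\gamma+\ve}]$ contains an integer
\[
a_1\cdots a_{k-1}m,\qquad a_j\in A_j,\quad |m-N|\ll_k N^\lambda.
\]
The same conclusion holds with
\begin{itemize}
\item[(i)] $\gamma=1/2+5(1-\lambda)$, if $\lambda$ is sufficiently close to $1$ in terms of $k$;
\item[(ii)] $\gamma=\max\{2/3-\lambda/6,\,1-2\lambda/3\}$, if $k=3$ and $\lambda>1/2$;
\item[(iii)] $\gamma=3/4-\lambda/4$, if $k=4$ and $\lambda>1/2$.
\end{itemize}
\end{thm}

Parts (ii) and (iii) improve Zhai's exponents $5/6-\lambda/3$ and $1-\lambda/2$ for all $1/2<\lambda<1$. For $\lambda\le1/2$ his exponents are no smaller than the trivial one, which is $1-1/k$.

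We end the introduction with a word on the origin of the methods. Theorem \ref{th1} is reduced to counting the solutions of $|ja'-j'a|\le\Delta$, with $a,a'$ in a short interval. This is a version of the spacing problem of Fouvry and Iwaniec \cite{fi}. A related count appears in \cite[Lemma 3.1]{zhai}, but we need one whose leading term has no logarithmic loss. For Theorems \ref{th2} and \ref{th3} we use the method of Matom\"aki and Radziwi{\l}{\l} \cite{mr}, in which frequencies are sorted according to the size of a short Dirichlet polynomial over primes; see also Ter\"av\"ainen \cite{ter}. The point is that the one unrestricted factor $m$ can carry the entire factorization which this method requires, and for odd $k$ can also be used to balance the two halves of the product. Passing from almost all very short intervals to all intervals of length about $\sqrt x$ is a known device, used in \cite{chan8,mr}.

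\section{Preliminaries}

We write $e(u)=e^{2\pi iu}$ and $\widehat f(\xi)=\int_\R f(u)e(-u\xi)\,du$. The divisor functions are denoted by $d$ and $d_3$. We fix a smooth function $\varphi\ge0$ which has compact support in $(0,1)$ and integral $1$. A set of reals is called well-spaced if its elements differ by at least $1$.

We will use two classical results. The first consists of Theorems 9.1, 9.4 and 9.6 of \cite{ik}.

\begin{lemma}\label{lem:mv}
Let $K,Y\ge2$, let $F(t)=\sum_{n\le K}c_nn^{2\pi it}$, and let $\cT\subset[-Y,Y]$ be well-spaced. Then
\begin{align}
\int_{-Y}^Y|F(t)|^2dt&\ll(Y+K)\sum_n|c_n|^2,\label{mv1}\\
\sum_{t\in\cT}|F(t)|^2&\ll(Y+K)(\log K)\sum_n|c_n|^2,\label{mv2}\\
\sum_{t\in\cT}|F(t)|^2&\ll\big(K+|\cT|\sqrt Y\big)(\log Y)\sum_n|c_n|^2.\label{mv3}
\end{align}
\end{lemma}

The second is the standard consequence of van der Corput's derivative tests for partial sums of the zeta function; see \cite[Chapter 8]{ik}.

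\begin{lemma}\label{lem:vdc}
For every $C\ge1$ there is a $c>0$ such that $\sum_{M<m\le M'}m^{2\pi it}\ll_C M^{1-c}$ whenever $1\le M<M'\le2M$ and $M^{1/C}\le|t|\le M^C$.
\end{lemma}

In Section \ref{sec_small} we introduce the counting function for Theorem \ref{th1} and treat its small frequencies. The variance of the remaining part is estimated in Sections \ref{sec_var} and \ref{sec_count}, and Section \ref{sec_end} completes the proofs of Theorem \ref{th1} and Corollary \ref{cor1}. Theorem \ref{th2} is proved in Sections \ref{sec_mult} and \ref{sec_all}, and Theorem \ref{th3} in Section \ref{sec_th3}. Section \ref{sec_close} contains some remarks and open problems.

\section{Proof of Theorem \ref{th1}: The small frequencies}\label{sec_small}

Let $N$ be large, and let $V$ and $h$ satisfy
\begin{equation}\label{ranges}
\sqrt N\le V\le N,\qquad N/V\le h\le N.
\end{equation}
Let $0\le\alpha_a\ll1$ be weights supported on the integers $a\in[N,N+V]$, and set
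\[
R(y)=\sum_a\alpha_a\sum_{b\in\Z}\varphi\Big(\frac{ab-y}h\Big).
\]
If $R(y)\ne0$, then $(y,y+h)$ contains a multiple of some $a$ with $\alpha_a\neq0$. Poisson summation in $b$ gives
\begin{equation}\label{poisson}
R(y)=\sum_{j\in\Z}\sum_a\alpha_a\,\frac ha\,\widehat\varphi\Big(\frac{jh}a\Big)\,e\Big(-\frac{jy}a\Big).
\end{equation}
The term $j=0$ equals $\mu=h\sum_a\alpha_a/a$. For $J\ge0$ we write $R_J(y)$ for the contribution of the terms with $|j|>J$.

The small frequencies reflect the clustering of products below squares, which is visible in \eqref{fermat}. This clustering comes from pairs with $a$ very close to $b$, and we remove it by keeping $a$ away from $\sqrt y$.

\begin{lemma}\label{lem:small}
Assume in addition that $V\le N/2$. Let $\alpha_a=\varphi((a-N)/V)$ and $J=N/(12V)$. Then $\mu\asymp hV/N$, and for $(N-2V)^2\le y\le(N-V)^2$ we have
\[
R(y)=\mu+R_J(y)+O\big(\mu N^2V^{-4}\big).
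\]
\end{lemma}

\begin{proof}
The estimate for $\mu$ is clear. The terms $j$ and $-j$ in \eqref{poisson} are complex conjugates, so let $1\le j\le J$. The sum over $a$ equals $\sum_ag(a)e(f(a))$, where
\[
g(u)=\varphi\Big(\frac{u-N}V\Big)\frac hu\,\widehat\varphi\Big(\frac{jh}u\Big),\qquad f(u)=-\frac{jy}u-ju.
\]
Since $\widehat\varphi$ is a Schwartz function, we have $g^{(i)}\ll(h/N)V^{-i}$ for $i=0,1,2$. On the support of $g$ we have $V\le u-\sqrt y\le3V$, and so $V/(2N)\le1-y/u^2\le6V/N$. With $\beta=jV/N$ this gives
\[
\frac\beta2\le|f'(u)|\le6\beta\le\frac12,\qquad f''(u)\ll\frac\beta V,\qquad f'''(u)\ll\frac\beta{V^2}.
\]
In particular $|f'(u)-\ell|\ge|\ell|/2$ for every integer $\ell\ne0$. We apply Poisson summation and integrate by parts twice, obtaining
\[
\sum_ag(a)e(f(a))=\sum_{\ell\in\Z}\int_\R g(u)e(f(u)-\ell u)\,du\ll\frac{hV}N\bigg(\frac1{(\beta V)^2}+\sum_{\ell\ne0}\frac1{(\ell V)^2}\bigg)\ll\frac{\mu N^2}{j^2V^4}.
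\]
Summing over $j$ proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{th1}: The variance of the large frequencies}\label{sec_var}

We return to general weights. The main estimate behind Theorem \ref{th1} is the following.

\begin{lemma}\label{lem:var}
Assume \eqref{ranges}. For every $J\ge0$ and every interval $I$ of length $O(NV)$,
\[
\frac1{NV}\int_I|R_J(y)|^2dy\ll\Big(\frac{hV}N\Big)^2\left(\frac N{hV}+\frac{\log N}h+\frac N{V^2}\min\Big\{\log N,\frac N{h(J+1)}\Big\}\right).
\]
\end{lemma}

We record a consequence which is needed in Section \ref{sec_th3}. Let $\cA$ be a non-empty set of integers in $[N,N+V]$. Take for $\alpha$ its indicator function, and take $J=0$. If $(y,y+h)$ contains no multiple of an element of $\cA$, then $|R_0(y)|=\mu\ge h|\cA|/(2N)$. By Chebyshev's inequality, the set of such $y\in I$ has measure
\begin{equation}\label{restricted}
\ll NV\,\frac{V^2}{|\cA|^2}\Big(\frac N{hV}+\frac N{V^2}\Big)\log N.
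\end{equation}

\section{Proof of Lemma \ref{lem:var}: Counting solutions of a Diophantine inequality}\label{sec_count}

\subsection{Reduction to a counting problem}
We may assume that $I$ has length $NV$, and it is enough to consider positive $j$. If $y_0$ is the midpoint of $I$, then the indicator function of $I$ is at most $3(\sin z/z)^2$, where $z=\pi(y-y_0)/(NV)$. The Fourier transform of this majorant is $O(NV)$ and is supported in $[-1/(NV),1/(NV)]$. The coefficients in \eqref{poisson} are $O(w(j)h/N)$, where $w(j)=(1+jh/N)^{-4}$. Expanding the square, we obtain
\begin{equation}\label{reduction}
\frac1{NV}\int_I|R_J(y)|^2dy\ll\frac{h^2}{N^2}\,\Sigma,\qquad\Sigma=\sum w(j)w(j'),
\end{equation}
where the sum runs over all integers $j,j'>J$ and $a,a'\in[N,N+V]$ with
\begin{equation}\label{dioph}
|ja'-j'a|\le\Delta:=4N/V.
\end{equation}

\subsection{Counting the solutions}
We distinguish two cases.

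\medskip
$\bullet$ {\bf Case 1: Solutions with $j=j'$.}

The solutions with $a=a'$ contribute $\ll V\sum_jw(j)\ll NV/h$ to $\Sigma$. If $a\ne a'$, then $j\le\Delta$, and for each $j$ there are $\ll V\Delta/j\ll N/j$ pairs $(a,a')$. Since $w(j)\le\min\{1,N/(jh)\}$, these solutions contribute
\[
\ll N\sum_{J<j\le\Delta}\frac{w(j)}j\ll N\min\Big\{\log N,\frac N{h(J+1)}\Big\}.
\]

$\bullet$ {\bf Case 2: Solutions with $j\ne j'$.}

By symmetry we may assume that $r=j-j'\ge1$. Then \eqref{dioph} reads
\[
|ra+j(a'-a)|\le\Delta.
\]
Since $\Delta\le4\sqrt N\le N/2$, this forces $r\le2jV/N$. Fix $j$ and $r$, and let $q=\gcd(j,r)$. The integer $ra+j(a'-a)$ is a multiple of $q$, so it has $O(1+\Delta/q)$ possible values. Each value determines $a$ modulo $j/q$, and together with $a$ it determines $a'$. Thus the number of pairs $(a,a')$ is
\[
\ll\Big(1+\frac\Delta q\Big)\Big(1+\frac{Vq}j\Big)\le\Big(1+\frac jV\Big)\frac Vj\,(q+\Delta).
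\]
We have $\sum_{1\le r\le z}\gcd(j,r)\le z\,d(j)$ for all $z>0$. Hence for $K\ge1$ the number of solutions with $j'<j\le K$ is
\[
\ll\Big(1+\frac KV\Big)\frac{V^2}N\sum_{j\le K}\big(d(j)+\Delta\big)\ll KV\Big(1+\frac KV\Big)\Big(1+\frac{V\log 2K}N\Big).
\]
We use this with $K=2^iN/h$ for $i=0,1,2,\dots$. By \eqref{ranges} we have $K/V\le2^i$ and $\log2K\ll(i+1)\log N$, while $w(j)\ll16^{-i}$ for $j>K/2$. The sum over $i$ therefore converges, and the contribution of Case 2 to $\Sigma$ is
\[
\ll\frac{NV}h+\frac{V^2\log N}h.
\]
Inserting the bounds from both cases into \eqref{reduction} proves Lemma \ref{lem:var}. \qed

\section{Proof of Theorem \ref{th1}: Combining the estimates}\label{sec_end}

If $H\ge3\sqrt X$ there are no exceptional $x$, since we can take $a=\lceil\sqrt x\rceil$ and $b=\lfloor x/a\rfloor+1$. So let $H<3\sqrt X$, and set $h=H/3$ and $V=U/3$. We cover $[X,2X]$ by $O(\sqrt X/U)$ intervals
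\[
I_N=\big[(N-2V)^2,(N-V)^2\big],\qquad N=\sqrt X+2V,\ \sqrt X+3V,\ \dots,
\]
all of which have $\sqrt X\le N\le3\sqrt X$. We may assume that $hV\ge3\sqrt X$, since otherwise the assertion is trivial. Then \eqref{ranges} holds if $C_0$ is large.

Choose $\alpha$ and $J$ as in Lemma \ref{lem:small}. Suppose that $x\in I_N$ and $R(x)\ne0$. Then there is a product $ab\in(x,x+h)$ with $0\le a-\sqrt x\le U$ and
\[
\sqrt x-U\le2\sqrt x-a\le\frac xa<b<\frac{x+h}a\le\sqrt x+1.
\]
Thus $R(x)=0$ for every exceptional $x\in I_N$. Since $N^2V^{-4}\ll C_0^{-4}$, Lemma \ref{lem:small} shows that $|R_J(x)|\ge\mu/2\gg hV/N$ for such $x$, provided that $C_0$ is large enough. For our choice of $J$, the third term in Lemma \ref{lem:var} is dominated by the first. Hence the exceptional $x\in I_N$ have measure
\[
\ll NV\Big(\frac N{hV}+\frac{\log N}h\Big).
\]
Summing over $N$ proves Theorem \ref{th1}. \qed

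\begin{proof}[Proof of Corollary \ref{cor1}]
Let $U=CX^\theta/2$ and $G=X^{1/2-\theta}$. For $H\le3\sqrt X$ and large $X$, the products in Theorem \ref{th1} are $(\theta,C)$-almost squares. So the exceptional set has measure $O(XG/H)$, and it is empty for $H\ge3\sqrt X$. This gives the first assertion in (i). The second holds because there are only $O(X/G)$ almost squares up to $3X$.

A gap with length in $[2H,4H)$ contains an interval of length $H$ consisting of exceptional points. Hence there are $O(XG/H^2)$ such gaps. Summing over $H=G,2G,4G,\dots$ shows that the gaps of length at least $2G$ contribute $O(XG^{\kappa-1})$ to the sum in (ii). The same bound is trivial for the shorter gaps. The lower bound follows from H\"older's inequality, since there are $O(X/G)$ gaps and their total length is $\gg X$.
\end{proof}

\section{Proof of Theorem \ref{th2}: Multiples of a set in almost all intervals}\label{sec_mult}

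Both parts of Theorem \ref{th2} rest on the following lemma, in which nothing is assumed about the set $\cB$ beyond its size.

\begin{lemma}\label{lem:mult}
For every $\eta>0$ there is a $\delta_0>0$ such that the following holds. Let $1\le B\le X^{1-\eta}$ and $\rho\ge1$, and let $\cB$ be a set of at least $B/\rho$ integers in $[B,2B]$. For $1\le h\le X^{\delta_0}$ and $X\ge2$, the set of $y\in[X,2X]$ for which $(y,y+h]$ contains no multiple of an element of $\cB$ has measure
\[
\ll_\eta X\rho^2(\log X)^{10}h^{-1/3}.
\]
\end{lemma}

The rest of this section is devoted to the proof. Write $L=\log X$. We may assume that $X$ is large and $h\ge L^{30}$, since otherwise the bound is trivial. We take $\delta_0\le\min\{\eta/2,1/60\}$, and set
\[
M=X^{\min\{\eta/2,1/30\}},\qquad T=\frac{4X}h,\qquad T_0=\sqrt M,\qquad W=\frac X{BhM}\ge1.
\]
We look for multiples of the form $bupm$. Accordingly we define $D=GQZ$, where
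\[
G(t)=\sum_{b\in\cB}\ \sum_{W\le u\le2W}(bu)^{-1+2\pi it},\quad Q(t)=\sum_{h<p\le2h}p^{-1+2\pi it},\quad Z(t)=\sum_{M/8\le m\le3M}m^{-1+2\pi it},
\]
and $p$ runs over primes. All three polynomials are $O(1)$. Let
\[
\cS=\big\{t\in\R:\ |Q(t)|>h^{-1/6}\big\}.
\]
The mean square of $D$ is estimated in three steps. In each of them we assume that $T\le Y\le X^2$.

\begin{lemma}[Frequencies where the prime factor gives a saving]\label{lem:a}
We have
\[
\int_{[-Y,Y]\setminus\cS}|D(t)|^2dt\ll\frac YT\,L^8h^{-1/3}.
\]
\end{lemma}

\begin{lemma}[The remaining frequencies are rare]\label{lem:b}
Every well-spaced set $\cT\subset\cS\cap[-Y,Y]$ satisfies $|\cT|\ll(Yh)^{11/30}L$.
\end{lemma}

\begin{lemma}[Frequencies where the zeta sum gives a saving]\label{lem:c}
There is a $c=c(\eta)>0$ such that
\[
\int_{\substack{t\in\cS\\M^{1/8}\le|t|\le Y}}|D(t)|^2dt\ll\frac YT\,X^{-c}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:a}]
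The polynomial $GZ$ is supported on integers $n\asymp T$, and its coefficients are at most $d_3(n)/n$. The sum of their squares is $O(L^8/T)$. The lemma follows from \eqref{mv1} and the definition of $\cS$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:b}]
Let $r=\lceil\log Y/\log h\rceil$, so that $Y\le h^r\le Yh$ and $2r\le L\le h^{1/30}$. The polynomial $Q^r$ has length at most $(2h)^r$. By unique factorization, the sum of the squares of its coefficients is at most
\[
r!\bigg(\sum_{h<p\le2h}p^{-2}\bigg)^r\le r!\,h^{-r}.
\]
Thus \eqref{mv2} gives $|\cT|h^{-r/3}\ll(2r)^rL\le h^{r/30}L$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:c}]
By Lemma \ref{lem:vdc} and partial summation, we have $Z(t)\ll X^{-c}$ in the range of integration, for some $c=c(\eta)>0$. From each interval $[\ell,\ell+1)$, $\ell\in\Z$, which meets $\cS\cap[-Y,Y]$ we choose a point of the intersection at which $|G|$ is at least half of its supremum there. According to the parity of $\ell$, these points form two well-spaced sets. If $\cT$ is one of them, then Lemma \ref{lem:b} gives
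\[
|\cT|\sqrt Y\ll Y^{13/15}hL\le Y/M,
\]
because $Y^{2/15}\ge X^{1/15}\ge MhL$. The polynomial $G$ is supported on $n\asymp T/M$ and has coefficients at most $d(n)/n$. Hence by \eqref{mv3},
\[
\sum_{t\in\cT}|G(t)|^2\ll\frac YM\cdot L\cdot\frac{ML^3}T=\frac YT\,L^4.
\]
So the integral in question is $\ll(Y/T)L^4X^{-2c}$, which proves the lemma.
\end{proof}

We can now finish the proof of Lemma \ref{lem:mult}. Write $D(t)=\sum_nf(n)n^{-1+2\pi it}$. For $S\in\{T_0,T\}$ let
\[
\Phi_S(v)=\sum_n\frac{f(n)}n\,S\varphi\big(S(\log n-v)\big).
\]
Let $y=e^v\in[X,2X]$. Since $ye^{1/T}\le y+h$, we have $\Phi_T(v)=0$ whenever $y$ is exceptional.

On the other hand, $\Phi_{T_0}(v)$ can be evaluated by summing over $m$. Each product $\ell=bup$ lies in $[X/M,8X/M]$. So the condition $M/8\le m\le3M$ holds automatically whenever $\varphi(T_0(\log\ell m-v))\neq0$. Comparing with an integral gives
\[
\sum_m\frac{T_0}m\,\varphi\big(T_0(\log\ell m-v)\big)=1+O(T_0/M).
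\]
Consequently
\begin{equation}\label{main}
\Phi_{T_0}(v)\gg G(0)Q(0)\gg\frac1{\rho L}.
\end{equation}

By Plancherel's theorem,
\begin{equation}\label{planch}
\int_\R|\Phi_T(v)-\Phi_{T_0}(v)|^2dv=\int_\R\big|\widehat\varphi(t/T)-\widehat\varphi(t/T_0)\big|^2\,|D(t)|^2dt.
\end{equation}
For $|t|\le M^{1/8}$ the first factor on the right is $O(t^2/M)$, so this range contributes $O(M^{-5/8})$. Elsewhere we bound this factor by $O((1+|t|/T)^{-4})$. The range $|t|>X^2$ then contributes $O(X^{-2})$. We split the remaining range at $|t|=T,2T,4T,\dots$ and apply Lemmas \ref{lem:a} and \ref{lem:c}. Altogether, \eqref{planch} is
\[
\ll L^8h^{-1/3}+X^{-c}+M^{-5/8}\ll L^8h^{-1/3},
\]
if $\delta_0$ is small enough in terms of $\eta$. In view of \eqref{main}, the exceptional values of $v$ have measure $O(\rho^2L^{10}h^{-1/3})$. Substituting $y=e^v$ proves Lemma \ref{lem:mult}. \qed

\section{Proof of Theorem \ref{th2}: From almost all intervals to all intervals}\label{sec_all}

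\begin{lemma}\label{lem:all}
For every $\eta>0$ there is a $\delta_1>0$ such that the following holds for large $x$. Let $\sqrt x\le A\ll\sqrt x$ and $1\le B\le x^{1/2-\eta}$. Let $\cA\subset[A,2A]$ and $\cB\subset[B,2B]$ be sets of integers with $|\cA|\ge A/\rho_1$ and $|\cB|\ge B/\rho_2$, where $\rho_1,\rho_2\ge1$. Assume that
\[
h:=\big(\rho_1\rho_2^2(\log x)^{11}\big)^3\le x^{\delta_1}.
\]
Then $(x,x+4Ah]$ contains a multiple of $ab$ for some $a\in\cA$ and $b\in\cB$.
\end{lemma}

\begin{proof}
Suppose not, and let $X=x/(2A)\asymp\sqrt x$. For $a\in\cA$ and $y\in[x/a,x/a+1]$, the interval $(y,y+h]$ is contained in $(x/a,(x+4Ah)/a]$. It therefore contains no multiple of an element of $\cB$. The points $x/a$ are $\gg1$ apart, so these $y$ form a subset of $[X,4X]$ of measure $\gg|\cA|\gg X/\rho_1$. If $\delta_1=\delta_0/3$, then Lemma \ref{lem:mult}, applied to $X$ and $2X$, bounds this measure by $O(X/(\rho_1\log x))$. This is a contradiction.
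\end{proof}

We describe how the lemma is applied. Let $N=x^{1/k}$ and $r=\lfloor k/2\rfloor$, and let $A_1,\dots,A_{k-1}$ be sets of integers in $(N,2N]$. Let $A_0=\{1\}$ if $k$ is even, and let $A_0$ be the set of primes in $(\sqrt N,2\sqrt N]$ if $k$ is odd. Consider the product sets
\begin{equation}\label{products}
A_0A_1\cdots A_r\subset\big[\sqrt x,2^k\sqrt x\big],\qquad A_{r+1}\cdots A_{k-1}\subset\big[N^{k-1-r},2^kN^{k-1-r}\big].
\end{equation}
Each of them has at least $1/k$ of its elements in a single dyadic interval, and we call these two subsets $\cA$ and $\cB$. Since $N^{k-1-r}\le x^{1/2-1/(2k)}$, we can use Lemma \ref{lem:all} with $\eta=1/(3k)$. It produces a multiple of some $a_1\cdots a_{k-1}$ with $a_j\in A_j$. The element of $A_0$ becomes part of the unrestricted factor.

To prove part (ii) of Theorem \ref{th2}, let each $A_j$ with $j\ge1$ be the set of primes in $(N,(1+\frac1{2k})N]$. By the prime number theorem and unique factorization, we can take $\rho_1\ll(\log x)^{(k+1)/2}$ and $\rho_2\ll(\log x)^{(k-1)/2}$. Then $h\ll(\log x)^{(9k+63)/2}$, so that $4Ah\le\sqrt x(\log x)^{5k+31}$ for large $x$. The remaining factor satisfies $e^{-1/2}N\le m\le(1+o(1))N$.

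For part (i), let $N=X^{1/k}$, and let $\cB$ be the set of products of $k-1$ primes from $(N,(1+\frac1{2k})N]$. We apply Lemma \ref{lem:mult} with $B=N^{k-1}$, $\rho\ll(\log X)^{k-1}$ and $h=(\log X)^{6k+25}$. Outside a set of measure $O(X(\log X)^{-1/3})$, every $x\in[X,2X]$ has an integer $p_1\cdots p_{k-1}m$ in $(x,x+h]$. The primes lie in the required range, and
\[
e^{-1/2}\le m\,x^{-1/k}\le2^{1-1/k}+o(1).
\]
This proves Theorem \ref{th2}. \qed

\section{Proof of Theorem \ref{th3}}\label{sec_th3}

Write $V=N^\lambda$ and $H=x^{\gamma+\ve}$. We may assume that $\ve$ is small. It is enough to find a multiple of some $a_1\cdots a_{k-1}$ in $(x,x+H]$. Indeed, the least such multiple has cofactor
\[
m=\frac x{a_1\cdots a_{k-1}}+O(1)=N+O_k(V).
\]

$\bullet$ {\bf General $k$.}

We form $\cA$ and $\cB$ from \eqref{products}. By the divisor bound, we can take $\rho_1=\rho_2=x^{(1-\lambda)/2+k\delta}$. The parameter $h$ of Lemma \ref{lem:all} then satisfies
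\[
h\le x^{9(1-\lambda)/2+10k\delta}.
\]
Let $\lambda_k=1-\delta_1/9$, where $\delta_1$ belongs to $\eta=1/(3k)$. If $\lambda\ge\lambda_k$ and $\delta$ is small, then $h\le x^{\delta_1}$, and the lemma gives (i). Now set $c_k=\max\{5,1/(2-2\lambda_k)\}$. For $\lambda\ge\lambda_k$ the first assertion of the theorem follows from (i). For $\lambda<\lambda_k$ it is trivial, since then $H\ge x\ge a_1\cdots a_{k-1}$.

\medskip
$\bullet$ {\bf The case $k=3$ and $\lambda>1/2$.}

Here $x^\gamma=\max\{N^2V^{-1/2},N^3V^{-2}\}$ and $\gamma<2/3$. Hence $h=H/(4N)$ satisfies \eqref{ranges}, and $h<N/4$. Suppose that the assertion fails. Then for $a_1\in A_1$ and $y\in[x/a_1,x/a_1+h]$, the interval $(y,y+h)$ contains no multiple of an element of $A_2$. The points $x/a_1$ are at least $N/4$ apart, so these ranges of $y$ are disjoint. They all lie in $[N^2-NV,N^2+N]$. By \eqref{restricted} we obtain
\[
hVx^{-\delta}\ll x^{3\delta}NV\Big(\frac N{hV}+\frac N{V^2}\Big).
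\]
It follows that $h\ll x^{4\delta}(NV^{-1/2}+N^2V^{-2})$, that is, $H\ll x^{\gamma+4\delta}$. This is a contradiction if $\delta<\ve/4$, and (ii) is proved.

\medskip
$\bullet$ {\bf The case $k=4$ and $\lambda>1/2$.}

Let $h=H/(12N^2)=x^\ve N/(12V)$, so that \eqref{ranges} holds. Consider
\[
F(z)=\sum_{a_1\in A_1}\sum_{a_2\in A_2}\varphi\Big(\frac{a_1a_2-z}h\Big).
\]
This function is supported in $[N^2-h,N^2+3NV]$, and its integral is at least $hV^2x^{-2\delta}$. It is bounded by the function $R(z)$ whose weights are given by the indicator function of $A_1$. So Lemma \ref{lem:var}, with $J=0$, gives
\[
\int_\R F(z)^2dz\ll NV\Big(\frac{hV}N\Big)^2\log N.
\]
By the Cauchy--Schwarz inequality, $F$ is positive on a set of measure $\gg NVx^{-5\delta}$.

If $F(z)>0$, then there is a product $n=a_1a_2\in(z,z+h)$, and $y=x/z$ satisfies $x/n<y\le x/n+2h$. Since $n\le4N^2$, we have $(y,y+h)\subset(x/n,(x+H)/n]$. If the assertion fails, this interval contains no multiple of an element of $A_3$. On the support of $F$ the map $z\mapsto x/z$ has derivative of absolute value $\asymp1$. Thus \eqref{restricted} yields
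\[
NVx^{-5\delta}\ll NVx^{3\delta}\big(x^{-\ve}+N^{1-2\lambda}\big).
\]
This is impossible for small $\delta$. We have proved (iii), and with it Theorem \ref{th3}. \qed

\section{Closing remarks}\label{sec_close}

Zhai \cite{zhai} also stated a ``strong form'' of his conjecture, which asks for the conclusion of Theorem \ref{th3} with $\lambda=1-\ve$ in intervals of length $x^\ve$. For arbitrary dense sets this cannot hold for all large $x$. To see why, let $0<\ve<1/(k+1)$ and $x_i=2^{2^i}$. For each $i$, delete from the positive integers all numbers in $[x_i^{1/k}/2,2x_i^{1/k}]$ which divide an integer in $(x_i,x_i+x_i^\ve]$. At most $x_i^{\ve+o(1)}$ numbers are deleted in step $i$. Since $k\ve<\lambda$, the remaining set has relative density $1-o(1)$ in every interval $(N,N+N^\lambda]$ as $N\to\infty$. Yet it contains no admissible factor of any integer in $(x_i,x_i+x_i^\ve]$. This example says nothing about unrestricted factors, or about prime factors.

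Theorem \ref{th1} is a second moment result, and it gives no information on individual intervals. In particular, the problem from \cite{chan1} of improving the exponent $1/4$ for all intervals remains open. Our method also does not determine what happens at the threshold itself.

\medskip
{\bf Open Problem 1:} Let $1/4<\theta<1/2$. Show that the gaps between $(\theta,C)$-almost squares, divided by their local mean, are asymptotically exponentially distributed.

\medskip
For $k\ge3$ and factors within $V=N^\lambda$ of $N=x^{1/k}$, the expected mean gap is $(N/V)^{k-1}$. For $\lambda$ close to $1$, Lemma \ref{lem:mult} shows that almost all intervals of length $(N/V)^{6(k-1)}x^\ve$ contain such a product. To remove the factor $6$ by a second moment argument, one would need a count as precise as that of Section \ref{sec_count} for products of $k$ variables.

\medskip
{\bf Open Problem 2:} Let $k\ge3$, and let $\lambda<1$ be close to $1$. Show that the length $(N/V)^{k-1}x^\ve$ suffices for almost all intervals.

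\medskip
Finally, the exponent $1/2$ is the limit of Lemma \ref{lem:all}. An interval of length $x^{1/2-\delta}$ accounts for only $x^{1/2-\delta+o(1)}$ divisors, and a set $\cA$ of relative density $1-o(1)$ can avoid all of them. The unrestricted factor is also essential to our argument, so we do not solve the problem raised in \cite{chan8} of making all factors prime.

\medskip
{\bf Open Problem 3:} Let $k\ge4$. Show that for some $\delta>0$ and all large $x$, the interval $(x,x+x^{1/2-\delta}]$ contains an almost $k$-th power.

\begin{thebibliography}{10}

\bibitem{chan1}
T.~H. Chan.
\newblock Finding almost squares.
\newblock {\em Acta Arith.}, 121:221--232, 2006.

\bibitem{chan6}
T.~H. Chan.
\newblock Finding almost squares VI.
\newblock arXiv:1412.8057, 2014.

\bibitem{chan8}
T.~H. Chan.
\newblock Almost cubes and fourth powers in short intervals.
\newblock arXiv:2503.21490, 2025.

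\bibitem{ford}
K.~Ford.
\newblock The distribution of integers with a divisor in a given interval.
\newblock {\em Ann. of Math. (2)}, 168:367--433, 2008.

\bibitem{fi}
\'E.~Fouvry and H.~Iwaniec.
\newblock Exponential sums with monomials.
\newblock {\em J. Number Theory}, 33:311--333, 1989.

\bibitem{ik}
H.~Iwaniec and E.~Kowalski.
\newblock {\em Analytic Number Theory}.
\newblock Amer. Math. Soc. Colloq. Publ. 53, Providence, RI, 2004.

\bibitem{kou}
D.~Koukoulopoulos.
\newblock Localized factorizations of integers.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 101:392--426, 2010.

\bibitem{mr}
K.~Matom\"aki and M.~Radziwi{\l}{\l}.
\newblock Multiplicative functions in short intervals.
\newblock {\em Ann. of Math. (2)}, 183:1015--1056, 2016.

\bibitem{ter}
J.~Ter\"av\"ainen.
\newblock Almost primes in almost all short intervals.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 161:247--281, 2016.

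\bibitem{zhai}
W.~Zhai.
\newblock Almost $k$-th powers in short intervals.
\newblock arXiv:2609.00386, 2026.

\end{thebibliography}

\end{document}
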